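\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\DHm}{\mathrm{DH}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
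\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Initial velocities and the moment-weight equality]
{Initial velocities, multiplier ideal sheaves and the moment-weight equality for a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hisamoto showed that the infimum of the Ricci-Calabi functional of a Fano manifold is computed by normalized Ding invariants, the optimal test configurations coming from multiplier ideal sheaves attached to the inverse Monge-Amp\`ere flow. We give a short proof of the complete statement. After a translation the flow is decreasing, and the comparison of norms reduces to a pointwise inequality between initial velocities and Fatou's lemma. Neither the K-energy nor the metric geometry of finite energy spaces is used. The argument also covers the K\"ahler-Ricci flow.
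\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a Fano manifold $X$ of dimension $n$ and volume $V=c_1(X)^n$. Each K\"ahler metric $\omega\in c_1(X)$ has a Ricci potential $\rho$, determined by
\begin{equation*}
\Ric\omega-\omega=dd^c\rho,\qquad \frac1V\int_X e^\rho\omega^n=1 .
\end{equation*}
The Ricci-Calabi functional $R(\omega):=V^{-1}\int_X(e^\rho-1)^2\omega^n$ vanishes exactly at the K\"ahler-Einstein metrics. Test configurations $(\cX,\cL)$ of $(X,-K_X)$ bound it from below, through the moment-weight inequality
\begin{equation}\label{eq:mw}
-D^\NA(\cX,\cL)\leq R(\omega)^{\frac12}\,\norm{(\cX,\cL)}_2
\end{equation}
of \cite{Berm16}, \cite{His16}. Here $D^\NA$ is the non-Archimedean Ding energy. The inequality is modelled on Donaldson's bound for the Calabi functional, whose sharpness was conjectured in \cite{Don05}.

After the toric case was settled in \cite{Yao22}, \cite{CHT22}, Hisamoto \cite{His19} proved that (\ref{eq:mw}) is always sharp. He obtained optimizing sequences for both sides from the inverse Monge-Amp\`ere flow
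\begin{equation}\label{eq:flow}
\frac{\partial}{\partial t}\phi=1-e^\rho,\qquad \phi_0=0,
\end{equation}
where $\rho$ is the Ricci potential of $\omega_\phi=\omega_0+dd^c\phi$. Our purpose is to give a simpler proof of his theorem, in the following form.

\begin{thmA}[{\cite[Theorem A]{His19}}]
Every Fano manifold satisfies
\begin{equation}\label{eq:main}
\inf_\omega R(\omega)^{\frac12}=\sup_{(\cX,\cL)}\frac{-D^\NA(\cX,\cL)}{\norm{(\cX,\cL)}_2}.
\end{equation}
Moreover, let $\phi_t$ solve (\ref{eq:flow}) for an arbitrary initial metric $\omega_0$, and let $t_j\to\infty$.
\begin{itemize}
\item[$(1)$] The infimum equals $\lim_{t\to\infty}R(\omega_{\phi_t})^{1/2}$.
\item[$(2)$] The weak geodesic segments from $\phi_0$ to $\phi_{t_j}$, parametrized by $[0,t_j]$, subconverge in $L^1_\loc$. Any limit $\Phi$ is a weak geodesic ray, and the convergence holds in the distance $d_1$ at every time.
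\item[$(3)$] For any such $\Phi$, let $(\cX_m,\cL_m)$ be the test configuration given by the normalized blow-up of the multiplier ideal sheaf $\cJ(m\Phi)$. Then its quotient in (\ref{eq:main}) converges to the supremum, with error $O(1/m)$.
\end{itemize}
\end{thmA}

The quotient is read as $0$ when the norm vanishes. This convention does not affect the value of the supremum; see Remark \ref{rem:conventions}.

The proof in \cite{His19} has four main steps. The ray is produced from the monotonicity of the K-energy along the flow and the $d_1$-compactness of sets of bounded entropy. Its speed is estimated by a lemma of Xia \cite{Xia21}, proved by weak convergence in the $\mathrm{CAT}(0)$ space $\cE^2$. This speed is compared with $\norm{(\cX_m,\cL_m)}_2$ by the Lidskii type inequality of \cite{DLR20}. Finally $D^\NA(\cX_m,\cL_m)$ is controlled by the valuative slope formula for arbitrary rays of \cite{BBJ21}.

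We use none of these results. Our starting point is that $\psi_t:=\phi_t-t$ has the negative velocity $-e^\rho$. Let $\psi_j^t$ be the geodesic segments for this path, and $\psi^t$ a mere $L^1_\loc$-limit of them. The geodesic ray $u_m^t$ of $(\cX_m,\cL_m)$ is an envelope, so it lies above $\psi^t$. Convexity in $t$ then gives
\begin{equation}\label{eq:key}
\limsup_{j\to\infty}\dot\psi_j^0\leq\dot u_m^0\leq0\qquad\text{at every point of }X.
\end{equation}
All these velocities are measured against the same volume form $\omega_0^n$, and $\lambda^2$ is decreasing for $\lambda\leq0$. Fatou's lemma therefore replaces the second and third steps. The fourth is replaced by one application of H\"older's inequality. The first becomes unnecessary, because we never use that the limit is a geodesic. That property is read off at the end from the case of equality.

Replacing $\lambda^2$ by $e^{-\lambda}$, we also recover the equality of Dervan-Sz\'ekelyhidi \cite{DS20} for the H-functional, in the form given in \cite{His19}. The definitions are recalled in section \ref{sec:KRF}.

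\begin{thmB}[{\cite{DS20}, \cite[Theorem B]{His19}}]
Every Fano manifold satisfies
\begin{equation*}
\inf_\omega H(\omega)=\sup_{(\cX,\cL)}H(\cX,\cL).
\end{equation*}
The K\"ahler-Ricci flow is minimizing. The normalized blow-ups of the multiplier ideal sheaves of an asymptotic weak geodesic ray form a maximizing sequence.
\end{thmB}

Let us say what is borrowed. Taking a limit of segments along a flow is due to Darvas-He \cite{DH17}. The test configurations $(\cX_m,\cL_m)$, and the observation that their rays dominate the given one, are from \cite{BBJ21}. Combining the two is the plan of \cite{His19}, which we keep. Our use of H\"older's inequality adapts the way Demailly-Koll\'ar \cite[Theorem 4.2]{DK01} compare singularity exponents. We quote the long-time existence of the flow, the ingredients of (\ref{eq:mw}), and standard facts on geodesic segments and plurisubharmonic functions. They are all stated in section \ref{sec:prelim}.

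Xia \cite{Xia21} independently proved the version of (\ref{eq:main}) with geodesic rays in place of test configurations, and its analogue for the K-energy. For the latter, K.~Zhang \cite{Zha26} has recently found a construction of the optimal ray which needs no flow. His Lemma 4.1 is the closest precedent we know for (\ref{eq:key}): it reproves Xia's lemma by applying Fatou's lemma to initial velocities. It assumes $d_1$-convergence, which is again obtained from entropy compactness, and it does not concern test configurations. Donaldson's original conjecture has now been proved in \cite{His26} by considerably heavier methods; see also \cite{LW26}.

\section{Preliminary}\label{sec:prelim}

\subsection{Energies and the flow}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Fix a K\"ahler metric $\omega_0$, the curvature of a fiber metric $h_0$ of $-K_X$, and let $\cH$ be the space of smooth $\phi$ with $\omega_\phi>0$. Each $\phi\in\cH$ defines the probability measures $\nu_\phi:=V^{-1}\omega_\phi^n$ and $\mu_\phi:=e^{\rho_\phi}\nu_\phi$. They are the respective differentials of
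\begin{equation}\label{eq:EL}
E(\phi):=\frac1{(n+1)V}\sum_{i=0}^n\int_X\phi\,\omega_\phi^i\wedge\omega_0^{n-i},
\qquad
L(\phi):=-\log\int_Xe^{-\phi}d\mu_0 ,
\end{equation}
and the Ding energy is $D=L-E$.

The formula for $E$ makes sense for bounded $\omega_0$-plurisubharmonic (psh) functions. It extends to all $\omega_0$-psh functions as a non-decreasing functional with values in $[-\infty,\infty)$, which is upper semicontinuous in $L^1$ and satisfies $E(\psi)\leq\int_X\psi\,d\nu_0$; see \cite{GZ17}. For functions of finite energy, convergence in $d_1$ amounts to convergence in $L^1$ together with convergence of $E$ \cite[Proposition 5.9]{Dar15}. The reader may take this as the meaning of $d_1$ in Theorem A.

\begin{thm}[{\cite[Theorem 1.3, Corollary 2.5]{CHT22}}]\label{thm:flow}
The flow (\ref{eq:flow}) has a smooth solution for all $t\geq0$, along which $R$ is non-increasing.
\end{thm}

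\begin{thm}[uniform Skoda estimate]\label{thm:skoda}
For any $A,p>0$, the integral $\int_Xe^{-p\psi}d\mu_0$ is bounded on the set of $\omega_0$-psh functions with $\psi\leq0$ and $E(\psi)\geq-A$.
\end{thm}

This is \cite[Theorem 8.11]{GZ17} in its version for compact families \cite{Zer01}. Indeed the set is $L^1$-compact and its members have zero Lelong numbers \cite[Corollary 1.8]{GZ07}.

\subsection{Geodesic segments}

Let $\B$ be the unit disk with coordinate $\tau$, let $\B^*:=\B\setminus\{0\}$, and put $t=-\log\abs\tau^2$. A family $\psi^t$ of functions on $X$ is identified with the $S^1$-invariant function $\Psi(x,\tau):=\psi^t(x)$, denoted by the capital letter. It is a \emph{subgeodesic} if $\Psi$ is $p_1^*\omega_0$-psh. In that case $\psi^t(x)$ is convex in $t$ for each $x$. A \emph{weak geodesic} is a subgeodesic along which $E$ is finite and affine. This agrees with the definition by envelopes \cite[section 1]{BBJ21}. As in \cite{His19}, time is a superscript for subgeodesics and a subscript for flows. The right derivative at $t=0$ is written $\dot\psi^0$.

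\begin{thm}[{\cite{Chen00} for $p=2$, \cite[Theorem 1]{Dar15}}]\label{thm:chen}
Let $\psi_t$ $(0\leq t\leq T)$ be a smooth path in $\cH$ with $\psi_0=0$. Its endpoints are joined by a unique weak geodesic $\psi^t$ of class $C^1$ on $X\times[0,T]$. One has $E(\psi^t)=t\int_X\dot\psi^0d\nu_0$, and for every $p\geq1$
\begin{equation*}
\norm{\dot\psi^0}_{L^p(\nu_0)}\leq\frac1T\int_0^T\norm{\dot\psi_t}_{L^p(\nu_{\psi_t})}\,dt .
\end{equation*}
\end{thm}

The inequality says that geodesics minimize length. Theorem A needs only $p=2$.

\begin{thm}[{\cite[Theorem 1.1]{Bern15}}]\label{thm:bern}
The functional $L$ is convex along locally bounded subgeodesics.
\end{thm}

\subsection{Test configurations and their rays}

Test configurations are taken normal, with $\cL$ a relatively semiample $\Q$-line bundle. The invariants below depend only on the ample model; see \cite{BHJ17}. For ample $\cL$, let $\lambda_1,\dots,\lambda_{N_k}$ be the weights on $H^0(\cX_0,k\cL_0)$. The Duistermaat-Heckman measure $\DHm(\cX,\cL)$ is the limit of $N_k^{-1}\sum_i\delta_{\lambda_i/k}$. Its mean is $E^\NA(\cX,\cL)$ and its variance is $\norm{(\cX,\cL)}_2^2$. One sets
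\begin{equation*}
L^\NA(\cX,\cL):=\lct_{(\cX,\cB)}(\cX_0)-1,\qquad D^\NA:=L^\NA-E^\NA,
\end{equation*}
where $\cB$ is supported on $\cX_0$ and $\cB\sim_\Q-K_{\bar\cX/\mathbb P^1}-\bar\cL$ on the natural compactification. Adding $c\cX_0$ to $\cL$ translates both $\DHm$ and $L^\NA$ by $c$, so it preserves $D^\NA$ and the norm.

The ray associated with $(\cX,\cL)$, first constructed in \cite{PS07}, is the upper envelope of the semipositive singular metrics of $\cL$ over $\B$ whose potentials have boundary values at most $0$ \cite[section 2]{Berm16}. We use test configurations only through the following properties of this ray.

\begin{thm}\label{thm:ray}
The associated ray $u^t$ is a weak geodesic with $\abs{u^t}\leq Ct$ for some $C$, and the following hold.
\begin{itemize}
\item[$(1)$] The metric $h_0e^{-U}$ extends to a locally bounded metric of $\cL$ over $\B$. If a subgeodesic ray $\Psi\leq0$ satisfies $\Psi\leq U+O(1)$ near $X\times\{0\}$, then $\Psi\leq U$.
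\item[$(2)$] $E(u^t)=tE^\NA(\cX,\cL)$ and $\lim_{t\to\infty}L(u^t)/t=L^\NA(\cX,\cL)$.
\item[$(3)$] The push-forward of $\nu_0$ by $\dot u^0$ is $\DHm(\cX,\cL)$.
\end{itemize}
\end{thm}

Item (1) is the envelope construction, (2) is \cite[Theorem 3.11]{Berm16}, and (3) is \cite[Theorem 1.1]{His16}. For completeness we recall how they give the easy half of (\ref{eq:main}).

\begin{cor}
The inequality (\ref{eq:mw}) holds.
\end{cor}

\begin{proof}
We may take $\omega_0=\omega$. Since $L(u^t)$ is convex, its slope at infinity is at least its slope at $0$, that is,
\begin{equation}\label{eq:slope0}
L^\NA(\cX,\cL)\geq\int_X\dot u^0\,d\mu_0 .
\end{equation}
By (3) we get $D^\NA\geq\int_X(\dot u^0-E^\NA)(e^{\rho_0}-1)\,d\nu_0$, and the Cauchy-Schwarz inequality concludes.
\end{proof}

\subsection{Multiplier ideal sheaves}

Let $\Psi\leq0$ be an $S^1$-invariant $p_1^*\omega_0$-psh function on $X\times\B$. The ideal $\cJ(m\Psi)$ consists of the holomorphic germs $f$ with $\abs f^2e^{-m\Psi}$ integrable. It is coherent \cite{Nad90}.

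\begin{thm}\label{thm:ideal}
\begin{itemize}
\item[$(1)$] There is an integer $m_0\geq0$ such that, for all $m\geq1$, the sheaf $\cO(-(m+m_0)p_1^*K_X)\otimes\cJ(m\Psi)$ is globally generated.
\item[$(2)$] If $f_1,\dots,f_N$ generate $\cJ(m\Psi)$ at a point, then $m\Psi\leq\log\sum_i\abs{f_i}^2+O(1)$ near that point.
\end{itemize}
\end{thm}

Item (1) is the usual consequence of Nadel vanishing \cite[Lemma 5.6]{BBJ21}. It serves only to define the test configurations in Theorem A. Item (2) is Demailly's consequence of the Ohsawa-Takegoshi theorem \cite[Proposition 3.1]{Dem92}, \cite[Theorem 4.2]{DK01}.

\section{Construction of the limit ray and test configurations}

\subsection{Estimates for the translated flow}

Let $\phi_t$ solve (\ref{eq:flow}), and put
\begin{equation*}
\psi_t:=\phi_t-t,\qquad r:=\lim_{t\to\infty}R(\omega_{\phi_t})^{\frac12}.
\end{equation*}
Since $\dot\psi_t=-e^\rho$, we have $\frac d{dt}E(\psi_t)=-1$ and
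\begin{equation}\label{eq:speed}
-\frac d{dt}L(\psi_t)=\norm{\dot\psi_t}^2_{L^2(\nu_{\psi_t})}=\int_Xe^{2\rho}d\nu_{\psi_t}=1+R(\omega_{\phi_t}).
\end{equation}
The right-hand side decreases to $1+r^2$. So with $a=1$ and $\ell=1+r^2$,
\begin{equation}\label{eq:path}
\psi_0=0,\qquad\psi_t\leq0,\qquad E(\psi_t)\geq-at,\qquad L(\psi_t)\leq-\ell t .
\end{equation}
From here to the end of subsection \ref{sec:velocities}, $\psi_t$ may be any smooth path in $\cH$ satisfying (\ref{eq:path}) for some $a,\ell\geq0$. This will allow us to treat the K\"ahler-Ricci flow without repetition.

\subsection{The limit ray}

Given $t_j\to\infty$, let $\psi_j^t$ $(0\leq t\leq t_j)$ be the weak geodesic from $0$ to $\psi_{t_j}$. As functions of $t$, $\psi_j^t(x)$ and $L(\psi_j^t)$ are convex and $E(\psi_j^t)$ is affine. Hence
\begin{equation}\label{eq:segment}
t\dot\psi_j^0\leq\psi_j^t\leq0,\qquad E(\psi_j^t)\geq-at,\qquad L(\psi_j^t)\leq-\ell t .
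\end{equation}
In particular $\int_X\abs{\psi_j^t}d\nu_0\leq at$. After passing to a subsequence, $\Psi_j$ therefore converges in $L^1_\loc(X\times\B^*)$ to a subgeodesic ray $\Psi\leq0$. We fix any such subsequence. Being bounded above, $\Psi$ extends to a $p_1^*\omega_0$-psh function on $X\times\B$. The sub-mean value inequality gives
\begin{equation}\label{eq:hartogs}
\limsup_{j\to\infty}\psi_j^t(x)\leq\psi^t(x)\qquad(x\in X,\ t>0).
\end{equation}

\begin{lem}\label{lem:limit}
For every $t>0$ we have $\psi_j^t\to\psi^t$ in $L^1$, $E(\psi^t)\geq-at$, and $L(\psi^t)\leq-\ell t$.
\end{lem}

\begin{proof}
The convex functions $t\mapsto\int_X\psi_j^td\nu_0$ converge in $L^1_\loc(0,\infty)$ to the convex function $t\mapsto\int_X\psi^td\nu_0$. So the latter is finite and the convergence holds at every $t>0$. The positive part of $\psi_j^t-\psi^t$ is dominated by $-\psi^t$, and thus tends to $0$ in $L^1$ by (\ref{eq:hartogs}). These two facts give the first claim. The second follows by upper semicontinuity.

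The functions $e^{-\psi_j^t}$ converge to $e^{-\psi^t}$ in measure, and they are bounded in $L^2(\mu_0)$ by Theorem \ref{thm:skoda}. Hence their integrals converge, and the third claim follows from (\ref{eq:segment}).
\end{proof}

\subsection{The test configurations}

By Lemma \ref{lem:limit} and Theorem \ref{thm:skoda}, $e^{-m\Psi}$ is locally integrable on $X\times\B^*$. So $\cJ(m\Psi)$ contains a power of $\tau$, by the Nullstellensatz. Being $S^1$-invariant, it is a finite sum $\sum_i\tau^i\mathfrak a_i$ with coherent ideals $\mathfrak a_i\subset\cO_X$, and we regard it as an algebraic ideal on $X\times\A^1$. Let $\pi_m\colon\cX_m\to X\times\A^1$ be its normalized blow-up and $\cO(-F_m)$ its inverse image. We set
\begin{equation*}
\cL_m:=\pi_m^*p_1^*(-K_X)-\frac1kF_m,\qquad k:=m+m_0 .
\end{equation*}
By Theorem \ref{thm:ideal} (1), $(\cX_m,\cL_m)$ is a semiample test configuration.

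For the flow (\ref{eq:flow}), the segments and the ray of Theorem A are $\psi_j^t+t$ and $\phi^t:=\psi^t+t$. Thus $\cJ(m\Phi)$ is the fractional ideal $\tau^{-m}\cJ(m\Psi)$, which has the same blow-up. Our $\cL_m$ differs from that of \cite{His19} only by a multiple of the central fiber.

Let $u_m^t$ be the ray associated with $(\cX_m,\cL_m)$.

\begin{lem}\label{lem:sandwich}
The function $e^{kU_m-m\Psi}$ is locally integrable on $X\times\B$, and $\psi^t\leq u_m^t\leq0$ for all $t>0$.
\end{lem}

\begin{proof}
That $U_m$ defines a locally bounded metric of $\cL_m$ means that
\begin{equation*}
kU_m=\log\sum_i\abs{f_i}^2+O(1)
\end{equation*}
for local generators $f_i$ of $\cJ(m\Psi)$. The integrability is then the definition of the ideal. We also see that the convex function $t\mapsto u_m^t(x)$ is bounded above. It vanishes at $0$, so it is non-positive. Lastly, $\Psi\leq0$ and Theorem \ref{thm:ideal} (2) give $k\Psi\leq m\Psi\leq kU_m+O(1)$ near $X\times\{0\}$. Theorem \ref{thm:ray} (1) yields $\Psi\leq U_m$.
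\end{proof}

\section{Proof of the moment-weight equality}

\subsection{Upper bound of the log canonical thresholds}

\begin{prop}\label{prop:L}
There is a constant $C$ such that $L^\NA(\cX_m,\cL_m)\leq-\ell+C/m$ for all $m\geq1$.
\end{prop}

\begin{proof}
Fix $s$ with $\tau^s\in\cJ(2\Psi)$. Then $\abs\tau^{2s}e^{-2\Psi}$ and $e^{kU_m-m\Psi}$ are both integrable near $X\times\{0\}$. On radial functions the area form of $\B$ is $\pi e^{-t}dt$. Hence there are arbitrarily large $t$ for which both
\begin{equation*}
\int_Xe^{ku_m^t-m\psi^t}d\mu_0\leq e^t
\qquad\text{and}\qquad
\int_Xe^{-2\psi^t}d\mu_0\leq e^{(s+1)t}.
\end{equation*}
Put $b:=m_0+1$ and $q:=1+k+b=m+2b$, so that
\begin{equation*}
-q\psi^t=(ku_m^t-m\psi^t)+k(-u_m^t)+b(-2\psi^t).
\end{equation*}
H\"older's inequality with the exponents $q$, $q/k$, $q/b$ gives
\begin{equation*}
\bigg[\int_Xe^{-\psi^t}d\mu_0\bigg]^q\leq
\bigg[\int_Xe^{ku_m^t-m\psi^t}d\mu_0\bigg]
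\bigg[\int_Xe^{-u_m^t}d\mu_0\bigg]^k
\bigg[\int_Xe^{-2\psi^t}d\mu_0\bigg]^b .
\end{equation*}
Take logarithms and use Lemma \ref{lem:limit}. For the above values of $t$ we obtain
\begin{equation*}
q\ell t\leq t-kL(u_m^t)+b(s+1)t .
\end{equation*}
Now divide by $kt$ and let $t\to\infty$. Since $q\geq k\geq m$ and $\ell\geq0$, Theorem \ref{thm:ray} (2) gives the claim with $C=1+b(s+1)$.
\end{proof}

\subsection{Comparison of the initial velocities}\label{sec:velocities}

\begin{prop}\label{prop:DH}
For every $m$ and every continuous non-increasing function $\chi\colon(-\infty,0]\to[0,\infty)$,
\begin{equation*}
\int_\R\chi\,d\DHm(\cX_m,\cL_m)\leq\liminf_{j\to\infty}\int_X\chi(\dot\psi_j^0)\,d\nu_0 .
\end{equation*}
\end{prop}

\begin{proof}
By (\ref{eq:segment}), (\ref{eq:hartogs}) and Lemma \ref{lem:sandwich}, for every $t>0$,
\begin{equation*}
\limsup_{j\to\infty}\dot\psi_j^0\leq\limsup_{j\to\infty}\frac{\psi_j^t}t\leq\frac{\psi^t}t\leq\frac{u_m^t}t\leq0 .
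\end{equation*}
Letting $t\to0$ we get (\ref{eq:key}), and so $\chi(\dot u_m^0)\leq\liminf_j\chi(\dot\psi_j^0)$ on $X$. Integrate against $\nu_0$, and apply Fatou's lemma and Theorem \ref{thm:ray} (3).
\end{proof}

\subsection{Completion of the proof}

We return to the flow (\ref{eq:flow}), for which $a=1$ and $\ell=1+r^2$. Write
\begin{equation*}
D_m:=D^\NA(\cX_m,\cL_m),\qquad e_m:=-E^\NA(\cX_m,\cL_m),\qquad\sigma_m:=\norm{(\cX_m,\cL_m)}_2 .
\end{equation*}

\begin{proof}[Proof of Theorem A]
Theorem \ref{thm:chen} and (\ref{eq:speed}) show that $\limsup_j\norm{\dot\psi_j^0}_{L^2(\nu_0)}^2\leq1+r^2$. Hence Proposition \ref{prop:DH} with $\chi(\lambda)=\lambda^2$ gives
\begin{equation}\label{eq:one}
e_m^2+\sigma_m^2\leq1+r^2 .
\end{equation}
Proposition \ref{prop:L}, together with (\ref{eq:mw}) applied along the flow, gives
\begin{equation}\label{eq:two}
1+r^2-e_m-\frac Cm\leq-D_m\leq r\sigma_m .
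\end{equation}
The rest is a consequence of these two lines. Expanding the squares, we find
\begin{equation}\label{eq:square}
0\leq(e_m-1)^2+(\sigma_m-r)^2\leq2(1+r^2-e_m-r\sigma_m)\leq\frac{2C}m .
\end{equation}
Thus $e_m\to1$ and $\sigma_m\to r$. Also $1+r^2-e_m\geq r\sigma_m$, so that (\ref{eq:two}) implies
\begin{equation}\label{eq:final}
r\sigma_m-\frac Cm\leq-D_m\leq r\sigma_m .
\end{equation}

By Lemmas \ref{lem:limit} and \ref{lem:sandwich} we have $-t\leq E(\psi^t)\leq E(u_m^t)=-e_mt$. Letting $m\to\infty$ we get $E(\psi^t)=-t=E(\psi_j^t)$. So $\psi^t$ is a weak geodesic ray and $\psi_j^t\to\psi^t$ in $d_1$. Adding $t$, we obtain assertion (2).

If $r>0$, then (\ref{eq:final}) and $\sigma_m\to r$ show that $-D_m/\sigma_m=r+O(1/m)$.

If $r=0$, Theorem \ref{thm:chen} applied to $\phi_t$ shows that $\dot\psi_j^0+1\to0$ in $L^2(\nu_0)$. By (\ref{eq:segment}) it follows that $0\leq\phi^t\leq t$. All the terms of $E(\phi^t)=0$ in (\ref{eq:EL}) are then non-negative, which forces $\phi^t=0$. So $\cJ(m\Psi)=(\tau^m)$, the norm $\sigma_m$ vanishes, and the quotient is $0=r$.

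In both cases, using (\ref{eq:mw}) in the middle,
\begin{equation*}
r\geq\inf_\omega R(\omega)^{\frac12}\geq\sup_{(\cX,\cL)}\frac{-D^\NA(\cX,\cL)}{\norm{(\cX,\cL)}_2}\geq\lim_{m\to\infty}\frac{-D_m}{\sigma_m}=r .
\end{equation*}
This proves (\ref{eq:main}) and the assertions (1) and (3).
\end{proof}

\begin{rem}
The proof also shows that the algebraic rays approximate the limit ray from above, with $E(u_m^t)-E(\psi^t)\leq t\sqrt{2C/m}$. Compare Li's general theorem \cite{Li22} that rays of finite K-energy slope are maximal.
\end{rem}

\begin{rem}\label{rem:conventions}
Two conventions deserve a comment. First, (\ref{eq:main}) remains true if only test configurations of positive norm are allowed. This needs checking only for $r=0$. Take the deformation to the normal cone of a point, with small rational parameter $\e$; see \cite[section 8]{BHJ17}. It has $L^\NA\leq0$, and its Duistermaat-Heckman measure is $nV^{-1}(\lambda+\e)^{n-1}d\lambda$ on $[-\e,0]$ plus an atom at $0$. The mean has order $\e^{n+1}$ and the variance has order $\e^{n+2}$, so the quotient is at least $-O(\e^{n/2})$.

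Second, \cite{His19} writes $t=-\log\abs\tau$. This amounts to running our argument for the path $\psi_{t/2}$. Then (\ref{eq:one}) and (\ref{eq:two}) hold for $2e_m$, $2\sigma_m$, $2D_m$, and the conclusions are unchanged.
\end{rem}

\section{The case of the K\"ahler-Ricci flow}\label{sec:KRF}

\subsection{The H-functional and its lower bound}

The two sides of Theorem B are defined by
\begin{equation*}
H(\omega):=\frac1V\int_X\rho e^\rho\omega^n,\qquad
H(\cX,\cL):=-L^\NA(\cX,\cL)-\log\int_\R e^{-\lambda}d\DHm(\cX,\cL).
\end{equation*}
The first is a relative entropy, hence non-negative. For the ray of a test configuration, Jensen's inequality gives
\begin{equation*}
\log\int_Xe^{-\dot u^0}d\nu_0=\log\int_Xe^{-\dot u^0-\rho_0}d\mu_0\geq-\int_X\dot u^0d\mu_0-H(\omega_0).
\end{equation*}
Since $\omega_0$ is arbitrary, (\ref{eq:slope0}) and Theorem \ref{thm:ray} (3) yield the known inequality
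\begin{equation}\label{eq:Heasy}
H(\cX,\cL)\leq H(\omega).
\end{equation}

We write the K\"ahler-Ricci flow as $\dot\phi_t=-\rho$, $\phi_0=0$, and quote three classical facts. The flow exists for all time \cite{Cao85}. It satisfies Perelman's bound $\abs\rho\leq c$ \cite{ST08}, where we take $c$ to be a positive integer. Finally $H(\omega_{\phi_t})$ is non-increasing \cite{Pal08}, \cite{PSSW09}. We denote its limit by $h$.

\subsection{Proof of Theorem B}

Put $\psi_t:=\phi_t-ct$. Then $-2c\leq\dot\psi_t\leq0$ and $\frac d{dt}L(\psi_t)=-c-H(\omega_{\phi_t})$. So (\ref{eq:path}) holds with $a=2c$ and $\ell=c+h$, and we obtain $\psi_j^t$, $\psi^t$ and $(\cX_m,\cL_m)$ as before.

For $p\geq c$ we have $0\leq p+\rho\leq pe^{\rho/p}$, so the path $\phi_t-pt$ has $L^p$-speed at most $p$. The geodesic joining its endpoints on $[0,t_j]$ is $\psi_j^t+(c-p)t$. Theorem \ref{thm:chen} therefore gives
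\begin{equation*}
\int_X\bigg\lvert1-\frac{\dot\psi_j^0+c}p\bigg\rvert^pd\nu_0\leq1 .
\end{equation*}
Letting $p\to\infty$ we get $\int_Xe^{-\dot\psi_j^0}d\nu_0\leq e^c$. By Proposition \ref{prop:DH}, the integral $I_m:=\int_\R e^{-\lambda}d\DHm(\cX_m,\cL_m)$ is at most $e^c$. Now (\ref{eq:Heasy}) and Proposition \ref{prop:L} show that
\begin{equation}\label{eq:H}
\begin{split}
h\geq\inf_\omega H(\omega)\geq\sup_{(\cX,\cL)}H(\cX,\cL)&\geq H(\cX_m,\cL_m)\\
&\geq c+h-\frac Cm-\log I_m\geq h-\frac Cm .
\end{split}
\end{equation}
This proves the equality, and that the flow and the test configurations are optimizing.

It remains to see that the limit is a weak geodesic. From (\ref{eq:H}) we have $I_m\to e^c$. Proposition \ref{prop:DH} with $\chi(\lambda)=e^{-\lambda}+\lambda$ gives
\begin{equation*}
I_m+E^\NA(\cX_m,\cL_m)\leq e^c+\liminf_{j\to\infty}\frac{E(\psi_j^t)}t .
\end{equation*}
On the other hand $\limsup_jE(\psi_j^t)\leq E(\psi^t)\leq tE^\NA(\cX_m,\cL_m)$, by upper semicontinuity and Lemma \ref{lem:sandwich}. Letting $m\to\infty$ we find $E(\psi_j^t)\to E(\psi^t)$. Hence $E(\psi^t)$ is linear in $t$, and $\psi^t+ct$ is a weak geodesic ray which is the $d_1$-limit of the segments from $\phi_0$ to $\phi_{t_j}$. \qed

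\end{document}
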